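\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ac}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\samp}{\mathcal{X}}
\newcommand{\dr}{\mathfrak{d}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\RB}{R_{\rm Bayes}}

\begin{document}

\title{On Bayes risk lower bounds and two tangent lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Guntuboyina and Zhang bounded the Bayes risk of an arbitrary decision problem from below in terms of the $f$-informativity and the prior mass of small balls. This paper gives a short, self-contained proof of their theorem, for every loss, every prior and every convex $f$, with the same constant. We replace $f$ by one tangent line where the estimator fails and by another where it succeeds, and we integrate. The points of tangency are read off from the statement of the theorem and do not depend on the estimator. The proof needs no data processing inequality, no monotonicity or continuity of the binary divergence, and no limiting argument. The same computation gives their bound for zero-one valued losses and their generalized Fano's inequality.
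\end{abstract}

\section{Introduction}

Suppose that a parameter $\theta\in\Theta$ is drawn from a prior $w$, and that an observation $X\in\samp$ is then drawn from $P_\theta$. A decision rule $\dr:\samp\to\ac$ is judged by a loss $L:\Theta\times\ac\to[0,\infty)$. The best achievable average loss is the \emph{Bayes risk}
\[
  \RB(w,L;\Theta):=\inf_{\dr}\int_\Theta \E_\theta L(\theta,\dr(X))\,w(\dd\theta).
\]
It can seldom be computed. Lower bounds on it show what no estimator can do under the given prior, and each of them is also a minimax lower bound.

A very general bound of this kind is the main theorem of \citet{CGZ}. It says that the risk is at least $t/2$ whenever loss balls of radius $t$ have small prior mass, where ``small'' is determined by how much information $X$ carries about $\theta$. Our purpose is to show that this theorem follows directly from the fact that a convex function lies above its tangents.

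\subsection{Our Main Results}

Write $B_t(a,L):=\{\theta\in\Theta:L(\theta,a)<t\}$ and $\Ps:=\{P_\theta:\theta\in\Theta\}$. The inequality in question \citep[Theorem 4.1]{CGZ} is
\begin{equation}\label{eq:main}
  \RB(w,L;\Theta)\ \ge\ \frac12\sup\Big\{t>0:\ \sup_{a\in\ac}w(B_t(a,L))<1-u_f\big(I_f(w,\Ps)\big)\Big\}.
\end{equation}
Here $I_f$ is the $f$-informativity, and $u_f$ is a generalized inverse of $b\mapsto\phi_f(1/2,b)$, the $f$-divergence between the Bernoulli laws with means $1/2$ and $b$. Section~\ref{sec:pre} has the definitions.

The existing proofs first compare the informativity with $\phi_f$ evaluated at two unknown error probabilities of the rule $\dr$. They then move these two arguments to $1/2$ and $b$. The first stage uses the data processing inequality, and the second uses the monotonicity of $\phi_f$.

We work at the pair $(1/2,b)$ from the start. Its likelihood ratio takes the two values $1/(2b)$ and $1/(2(1-b))$. The tangents to $f$ at these points give constants $\alpha,\beta\ge0$ such that
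\begin{equation}\label{eq:intro}
  D_f(P\|Q)\ \ge\ \phi_f(1/2,b)+\alpha\big(\tfrac12-P(F)\big)+\beta\big(Q(F)-b\big)
\end{equation}
for all $P$, $Q$ and all events $F$. Let $F$ be the event that the loss is at least $t$. Because the right side is affine, \eqref{eq:intro} can be averaged over the prior as it stands, and \eqref{eq:main} then follows from the signs of $\alpha$ and $\beta$. The result is that of \citet{CGZ}; what we contribute is the proof.

\subsection{Related Works}

\citet{CGZ} deduce \eqref{eq:main} from a theorem on zero-one valued losses. That theorem is proved by applying data processing to two joint laws of $(\theta,X)$, an idea they attribute to \citet{Gushchin}. They also need a lemma, proved by one-sided differentiation, on the monotonicity of $\phi_f$ in each argument, and a continuity argument for nearly optimal rules. For the uniform prior on a finite set, \citet{Gun} had obtained the zero-one bound from elementary convexity.

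Later papers streamline and extend this route. \citet{GMS} pass to Bernoulli laws by data processing and joint convexity, and reprove the generalized Fano's inequality. \citet{CFH} and \citet{BOS} treat quantiles and bounded transforms of the loss in interactive problems. \citet{Esp} derives the quantile bound from a Neyman--Pearson converse, binary data processing and the monotonicity of the binary divergence. The shortest earlier proof of \eqref{eq:main} that we know is the one contained in these quantile arguments, and Remark~\ref{rem:compare} compares it with ours.

Bounding $f$ below by tangents is not a new device. It is the easy half of the variational formula for $f$-divergences; see, e.g., \citet{NWJ}. \citet{EGI} and \citet{PG} use that formula to obtain change of measure inequalities, and \citet{EVG} use it to obtain Bayes risk bounds of a different form. The work closest to our lemma is \citet{LFG}, who point out that optimizing the formula over test functions with one value on an event and another off it gives exactly the binary divergence. Inequality \eqref{eq:intro} corresponds to one such test function. Our observation is that it should not be optimized: if it is fixed at the threshold pair $(1/2,b)$, it does the work of both stages above. Finally, \citet[Section 3]{CGZ} themselves linearize $\phi_f$ in its first argument, as a way of inverting their zero-one bound once it has been proved.

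\subsection{Outline of the Paper}

Section~\ref{sec:pre} fixes notation. Section~\ref{sec:general} contains the whole proof of \eqref{eq:main}. Zero-one valued losses are no longer needed as an intermediate step, so we treat them afterwards, in Section~\ref{sec:01}. Section~\ref{sec:concl} concludes.

\section{Preliminaries and Notations}\label{sec:pre}

Let $\C$ be the set of convex $f:(0,\infty)\to\R$ with $f(1)=0$. Put $f(0):=\lim_{x\downarrow0}f(x)$ and $f'(\infty):=\lim_{x\uparrow\infty}f(x)/x$; either may be $+\infty$. If the probability measures $P$ and $Q$ have densities $p$ and $q$ with respect to $\mu$, their $f$-divergence is
\begin{equation}\label{eq:Df}
  D_f(P\|Q):=\int q\,f(p/q)\,\dd\mu,
\end{equation}
where the integrand is read as $p\,f'(\infty)$ on $\{q=0\}$, and $0\cdot\infty=0$. The $f$-informativity of \citet{Csi} is
\[
  I_f(w,\Ps):=\inf_Q\int_\Theta D_f(P_\theta\|Q)\,w(\dd\theta),
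\]
with $Q$ ranging over the probability measures on $\samp$. For $c,b\in[0,1]$, let $\phi_f(c,b)$ be the $f$-divergence between the Bernoulli laws with means $c$ and $b$. Thus
\[
  \phi_f(c,b)=b\,f\Big(\frac cb\Big)+(1-b)\,f\Big(\frac{1-c}{1-b}\Big)\qquad\text{for }0<b<1,
\]
while $\phi_f(c,1)=f(c)+(1-c)f'(\infty)$. Define
\begin{equation}\label{eq:u}
  u_f(x):=\inf\{b\in[1/2,1]:\phi_f(1/2,b)>x\},
\end{equation}
with $u_f(x):=1$ if the set is empty. An empty supremum in \eqref{eq:main} is $0$. As usual, $\theta\mapsto P_\theta$ is a Markov kernel, and the loss, the decision rules and the integrands above are measurable.

The \emph{tangent} to $f$ at $z>0$ is the line $\ell(x)=f(z)+f'_+(z)(x-z)$, where $f'_+$ is the right derivative. We use only two facts about convex functions: $f'_+$ is finite and non-decreasing, and every tangent lies below $f$.

\section{Bayes Risk Lower Bounds for Nonnegative Loss Functions}\label{sec:general}

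We now prove the main theorem of \citet{CGZ} in its original generality.

\begin{theorem}\label{thm:main}
Inequality \eqref{eq:main} holds for all $\Theta$, $\ac$, $\Ps$, $L$, $w$ and all $f\in\C$.
\end{theorem}

The proof rests on the following lemma. The theorem needs only $c=1/2$; other values of $c$ are used in Section~\ref{sec:01}.

\begin{lemma}\label{lem:tangent}
Let $f\in\C$ and $0<c\le b<1$. There are constants $\alpha,\beta\ge0$, depending only on $f$, $c$ and $b$, such that for all probability measures $P,Q$ and all events $F$,
\begin{equation}\label{eq:tangent}
  D_f(P\|Q)\ \ge\ \phi_f(c,b)+\alpha\big(c-P(F)\big)+\beta\big(Q(F)-b\big).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:tangent}]
Let $\ell_0$ and $\ell_1$ be the tangents to $f$ at $x_0:=c/b$ and $x_1:=(1-c)/(1-b)$, and write
\[
  \ell_1(x)-\ell_0(x)=\alpha x-\beta .
\]
Since $x_0\le x_1$, we have $\alpha\ge0$. Since $\ell_1(x_0)\le f(x_0)=\ell_0(x_0)$, we have $\beta\ge\alpha x_0\ge0$.

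If a line $sx+r$ lies below $f$, then $r\le f(0)$ and $s\le f'(\infty)$, so the integrand in \eqref{eq:Df} is everywhere at least $sp+rq$. Using $\ell_0$ on $F$ and $\ell_1$ off $F$, and integrating, we get
\[
  D_f(P\|Q)\ \ge\ \ell_1(1)-\alpha P(F)+\beta Q(F).
\]
On the other hand, $bx_0+(1-b)x_1=1$ gives
\[
  \phi_f(c,b)=b\,\ell_0(x_0)+(1-b)\,\ell_1(x_1)=\ell_1(1)-\alpha c+\beta b .
\]
Subtracting the two displays proves \eqref{eq:tangent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $I:=I_f(w,\Ps)$, and let $t>0$ be such that $\rho:=\sup_a w(B_t(a,L))<1-u_f(I)$. By \eqref{eq:u}, there is $b\in[1/2,1-\rho)$ with $\phi_f(1/2,b)>I$. Set $c:=1/2$.

Fix a rule $\dr$, and put $F_\theta:=\{x:L(\theta,\dr(x))\ge t\}$ and $\pi:=\int P_\theta(F_\theta)\,w(\dd\theta)$. For every $Q$, Fubini's theorem gives
\[
  \int_\Theta Q(F_\theta)\,w(\dd\theta)=\int_\samp\big[1-w(B_t(\dr(x),L))\big]\,Q(\dd x)\ \ge\ 1-\rho\ \ge\ b .
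\]
Apply \eqref{eq:tangent} to $(P_\theta,Q,F_\theta)$ and average over $w$. The term with $\beta$ is then nonnegative, so taking the infimum over $Q$ yields
\begin{equation}\label{eq:avg}
  I\ \ge\ \phi_f(c,b)+\alpha\,(c-\pi).
\end{equation}
As $I<\phi_f(c,b)$ and $\alpha\ge0$, this forces $\pi>c=1/2$. The average loss of $\dr$ is at least $t\pi$, and hence at least $t/2$.
\end{proof}

\begin{remark}\label{rem:level}
The derivation of \eqref{eq:avg} used only that $0<c\le b<1$ and $b\le1-\rho$. For any such $c$ and $b$ with $\phi_f(c,b)>I$, every rule therefore incurs loss at least $t$ with probability greater than $c$, and $\RB\ge ct$. This covers levels other than $1/2$, which are considered in \citet[Remark 4.2]{CGZ} and \citet{CFH}.
\end{remark}

\begin{remark}\label{rem:compare}
Put $\pi_Q:=\int Q(F_\theta)\,w(\dd\theta)$, and let $\mathbb P$ be the joint law of $(\theta,X)$. In its shortest form, the earlier proof assumes $\pi\le1/2$ and reaches a contradiction through the chain
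\[
  \int D_f(P_\theta\|Q)\,w(\dd\theta)=D_f(\mathbb P\,\|\,w\otimes Q)\ \ge\ \phi_f(\pi,\pi_Q)\ \ge\ \phi_f(1/2,\pi_Q)\ \ge\ \phi_f(1/2,b).
\]
Each of the four links needs its own justification. The first is an identity for divergences between joint laws, or is replaced by joint convexity. The second is data processing, and the last two are monotonicity statements. The last three must also cover the cases $\pi=0$ and $\pi_Q=1$, where a likelihood ratio is $0$ or $\infty$.

The second link alone is proved by Jensen's inequality on an event and its complement, which amounts to drawing two tangents at points determined by $(\pi,\pi_Q)$. Our proof also draws two tangents, but at points determined by $(1/2,b)$. These points always lie in $(0,\infty)$, so the degenerate cases do not arise. The two monotonicity statements are replaced by the two lines that show $\alpha,\beta\ge0$, and the first link by linearity of the integral.
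\end{remark}

\section{Bayes Risk Lower Bounds for Zero-one Valued Loss Functions}\label{sec:01}

The other general theorem of \citet{CGZ}, their Theorem 3.2, also follows from \eqref{eq:avg}. Let $L$ take values in $\{0,1\}$, write $R:=\RB(w,L;\Theta)$, and put
\[
  R_0:=\inf_{a\in\ac}\int_\Theta L(\theta,a)\,w(\dd\theta)=1-\sup_{a\in\ac}w\{\theta:L(\theta,a)=0\}.
\]
Constant rules show that $R\le R_0$. For $t=1$ we have $1-\rho=R_0$, and $\pi$ is the average loss of $\dr$. Taking the supremum over $\dr$ in \eqref{eq:avg}, as Remark~\ref{rem:level} allows, gives
\begin{equation}\label{eq:01}
  I_f(w,\Ps)\ \ge\ \phi_f(c,b)+\alpha\,(c-R)\qquad\text{whenever }0<c\le b\le R_0\text{ and }b<1,
\end{equation}
where $\alpha=f'_+(x_1)-f'_+(x_0)$ as in the proof of Lemma~\ref{lem:tangent}.

\begin{theorem}\label{thm:01}
If $L$ is zero-one valued, then $I_f(w,\Ps)\ge\phi_f(R,R_0)$ for every $f\in\C$.
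\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:01}]
If $R>0$ and $R_0<1$, take $(c,b)=(R,R_0)$ in \eqref{eq:01}. Only boundary cases remain. If $R=R_0$, the claim is $I_f(w,\Ps)\ge0$, which is Lemma~\ref{lem:tangent} with $c=b$, since then $\alpha=\beta=0$. If $R<R_0$, then \eqref{eq:01} gives $I_f(w,\Ps)\ge\phi_f(c,b)$ for $R<c\le b<R_0$. Let $c\downarrow R$ and $b\uparrow R_0$. The two summands of $\phi_f(c,b)$ tend to those of $\phi_f(R,R_0)$, by the continuity of $f$ and the definitions of $f(0)$ and $f'(\infty)$.
\end{proof}

\subsection{Generalized Fano's Inequality}

Inequality \eqref{eq:01} is linear in $R$, so it gives explicit bounds at once. For $f(x)=x\log x$ the informativity is the mutual information $I(w,\Ps)$, and we recover Corollary 3.5 of \citet{CGZ}. The choice of $c$ below is theirs.

\begin{corollary}\label{cor:fano}
If $L$ is zero-one valued and $0<R_0<1$, then
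\[
  R\ \ge\ 1+\frac{I(w,\Ps)+\log(1+R_0)}{\log(1-R_0)} .
\]
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:fano}]
Take $b=R_0$ and $c=R_0/(1+R_0)$. Then $x_0=1/(1+R_0)$ and $\alpha=\log(x_1/x_0)=-\log(1-R_0)>0$, and
\[
  \phi_f(c,b)=c\log x_0+(1-c)\log x_1=\log x_0+(1-c)\,\alpha .
\]
So \eqref{eq:01} reads $I(w,\Ps)\ge-\log(1+R_0)+\alpha(1-R)$, which rearranges to the claim.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have derived the $f$-informativity lower bounds of \citet{CGZ}, for nonnegative and for zero-one valued losses, from one affine inequality between a divergence and the two probabilities of an event. The simplification comes from placing the tangents at the threshold to be proved, which is known in advance. The bounds themselves are unchanged, so applying them still requires estimates of the small ball probability and of the informativity.

\end{document}
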